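\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{\Lambda^\alpha}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of convergence toward rarefaction waves for the fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karch, Miao and Xu proved that solutions of $u_t+(-\partial_x^2)^{\alpha/2}u+uu_x=0$, $\alpha\in(1,2)$, with end states $u_-<u_+$ approach the rarefaction wave at an explicit rate in $L^p$. We prove their theorem, without its logarithmic factor, by applying one linear $L^1$ inequality twice. The solution is compared with the rarefaction wave itself, so no smooth approximation of the wave is needed. In a supplementary section, the same inequality is used to find the exact rate.

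\medskip
\noindent{\bf AMS Subject Classification:} 35B40, 35R11, 35L65.

\medskip
\noindent{\bf Key words:} fractal Burgers equation, rarefaction wave, Kato inequality, Oleinik inequality.
\end{abstract}

\section{Introduction}

This note concerns the behavior for large times of solutions to
\begin{equation}\label{eq}
u_t+\Da u+uu_x=0,\quad x\in\R,\ t>0,\qquad u(x,0)=u_0(x),
\end{equation}
where $\alpha\in(1,2)$ and $\Da=(-\partial_x^2)^{\alpha/2}$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The initial datum is a bounded, integrable perturbation of an increasing step:
\begin{equation}\label{data}
u_0\in L^\infty(\R),\qquad u_0-w_0\in L^1(\R),\qquad
w_0(x)=\begin{cases}u_-,&x<0,\\ u_+,&x>0,\end{cases}\qquad u_-<u_+ .
\end{equation}
The entropy solution of $w_t+ww_x=0$ issued from $w_0$ is the rarefaction wave
\begin{equation}\label{fan}
w(x,t)=\begin{cases}u_-,&x\le u_-t,\\ x/t,&u_-t\le x\le u_+t,\\ u_+,&x\ge u_+t.\end{cases}
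\end{equation}

For the classical viscosity $\alpha=2$, convergence toward $w$ goes back to Il'in and Oleinik \cite{IO}, and rates were found by Hattori and Nishihara \cite{HN}. For $\alpha\in(1,2)$, Karch, Miao and Xu \cite[Theorem 1.1]{KMX} showed that, if $u_0$ satisfies \eqref{data} and has bounded variation, then
\begin{equation}\label{kmx}
\|u(t)-w(t)\|_p\le Ct^{-[\alpha-1-(3-\alpha)/p]/2}\log(2+t)
\quad\text{for } t>0,\ \ \frac{3-\alpha}{\alpha-1}<p\le\infty .
\end{equation}
Their proof passes from $u$ to $w$ through two intermediate functions, the solutions of the fractal and of the viscous Burgers equations with datum $w_0$. It uses estimates derived from the Hopf--Cole formula, the positivity and decay of the gradient, $L^p$ energy estimates, and a Nash inequality iterated over $p=2^n$. Alibaud, Imbert and Karch \cite{AIK} observed that bounded variation is not needed, and they described the different profiles which appear for $\alpha\le1$.

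Recently, Phan and Stefanov \cite{PS} obtained the better bound $Ct^{-(\alpha-1-1/p)/\alpha}\log(2+t)$ for $p>1/(\alpha-1)$, allowing also some nonintegrable perturbations. They too compare $u$ with the viscous profile. Their argument involves an approximation of the data, a weak-type estimate for Riesz potentials, convex truncations, a time-weighted energy estimate and a one-sided slope bound.

Our purpose is to give an elementary proof of \eqref{kmx}, in the following stronger form.

\begin{theorem}\label{main}
Let $\alpha\in(1,2)$, and let $u$ be the solution of \eqref{eq} with a datum satisfying \eqref{data}. There is a constant $C$ such that
\begin{equation}\label{rate}
\|u(t)-w(t)\|_p\le C(1+t)^{-[\alpha-1-(3-\alpha)/p]/2}
\end{equation}
for all $t>0$ and all $p\in[1,\infty]$.
\end{theorem}

\begin{remark}
For $p>(3-\alpha)/(\alpha-1)$ the exponent in \eqref{rate} is negative, and $\log(2+t)\ge\log2$. Since functions of bounded variation are bounded, Theorem \ref{main} contains \eqref{kmx}.
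\end{remark}

The proof rests on two observations. First, when $1<\alpha<2$, the corners of $w$ are mild enough for $\Da w$ to be integrable, so $w$ need not be smoothed. Second, the functions $u-w$ and $tu_x-1$ both solve equations of the form $f_t+(af)_x+\Da f=g$. One $L^1$ inequality for this linear equation therefore gives both
\[
\|u(t)-w(t)\|_1\le C(1+t^{2-\alpha})\qquad\text{and}\qquad u_x\le 1/t .
\]
The theorem then follows by computing the area of a triangle. The only results we quote are the existence theorem for \eqref{eq} and the integral formula for $\Da$.

These two estimates have antecedents, and our contribution is their short common derivation. An $L^1$ bound of order $t^{2-\alpha}$ for the distance to the viscous profile appears in \cite[Remark 1.4]{PS}. The slope bound is Oleinik's inequality \cite{O}. It was extended to fractional diffusion in \cite{AA,IS}, and it is used for the supremum norm in \cite{PS}. Interpolation between an integral error and a gradient bound is the last step of \cite{KMX}. Pude{\l}ko \cite{P} carried it out from $L^1$ for diffusion given by a convolution kernel, and the one-sided version that we use is found in Tadmor and Tang \cite{TT}. For the classical viscosity, $L^1$ comparison with piecewise smooth inviscid solutions was developed by Tang and Teng \cite{TTe}.

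Section 2 contains the linear inequality, and Section 3 the proof of Theorem \ref{main}. Section 4, which that proof does not use, determines the exact rate and answers a question from \cite{PS}.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\|m\|$ for the total variation of a measure $m$, and $f^+=\max\{f,0\}$. The letters $C$ and $c$ stand for positive constants which do not depend on time and may change between occurrences.

\section{Preliminary results}

For $z>0$, put $D_z\varphi(x)=\varphi(x+z)+\varphi(x-z)-2\varphi(x)$. On smooth functions which are bounded together with their derivatives, we have (see \cite[Theorem 1]{DI})
\begin{equation}\label{rep}
\Da\varphi=-\int_0^\infty D_z\varphi\,d\mu(z),\qquad d\mu(z)=c_\alpha z^{-1-\alpha}\,dz,
\end{equation}
with a constant $c_\alpha>0$. For other functions, we take \eqref{rep} as the definition of $\Da\varphi$ at the points where the integral converges absolutely.

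The following theorem is due to Droniou, Gallou\"et and Vovelle.

\begin{theorem}[{\cite[Theorem 1.1]{DGV}, see also \cite[Theorem 7]{DI}}]\label{exist}
Let $\alpha\in(1,2)$ and $u_0\in L^\infty(\R)$. Problem \eqref{eq} has a unique bounded solution in the sense of Duhamel's formula. This solution is smooth for $t>0$, all its derivatives are bounded on $\R\times[s,T]$ whenever $0<s<T$, and it satisfies the equation pointwise. Moreover, $\|u(t)\|_\infty\le\|u_0\|_\infty$, and $u(t)\to u_0$ in $L^1_{\rm loc}(\R)$ as $t\to0$.
\end{theorem}

Our first lemma is a version of a standard interpolation inequality (cf.\ \cite[Lemma 2.1]{KMX}). We shall apply it to piecewise linear functions.

\begin{lemma}\label{interp}
Let $\varphi$ be a Lipschitz function with $\|\varphi_x\|_1\le A$, and let $\varphi_{xx}$ be a measure with $\|\varphi_{xx}\|\le B$, where $A,B>0$. Then
\[
\|\Da\varphi\|_1\le\int_0^\infty\|D_z\varphi\|_1\,d\mu(z)\le C(\alpha)A^{2-\alpha}B^{\alpha-1}.
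\]
\end{lemma}

\begin{proof}
We have $\|D_z\varphi\|_1\le2Az$. Since $D_z\varphi=(z-|\cdot|)^+*\varphi_{xx}$, we also have $\|D_z\varphi\|_1\le Bz^2$. Integrate the second bound over $z<A/B$ and the first over $z>A/B$. Both integrals converge because $1<\alpha<2$.
\end{proof}

The next lemma is the only tool we need for the evolution. It combines Kato's inequality for $\Da$ (cf.\ \cite{DI}) with a cutoff on a cone, as in Kruzhkov \cite{K} and Alibaud \cite{A}.

\begin{lemma}\label{key}
Let $0\le t_0<T$. Let $a$ and $f$ be bounded on $\R\times(t_0,T]$ and Lipschitz on $\R\times[s,T]$ for each $s\in(t_0,T)$. Assume that $\int_0^\infty|D_zf(\cdot,t)|\,d\mu(z)\in L^1_{\rm loc}(\R)$ for each $t$, and that $f(t)\to f_0$ in $L^1_{\rm loc}(\R)$ as $t\downarrow t_0$. If
\[
f_t+(af)_x+\Da f\le g\quad\text{a.e.}
\]
for a measurable function $g$, then
\[
\|f^+(T)\|_1\le\|f_0^+\|_1+\int_{t_0}^T\|g^+(t)\|_1\,dt .
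\]
\end{lemma}

\begin{proof}
Let $M$ be a bound for $|a|$ and $|f|$, and for $\eps>0$ put
\[
\psi(x,t)=\big(1-\eps(|x|+Mt)\big)^+ .
\]
Then $0\le\psi\le1$, $\psi_t+a\psi_x\le0$ a.e., $\|\psi_x(t)\|_1\le2$ and $\|\psi_{xx}(t)\|\le4\eps$.

Let $\chi$ be the indicator function of $\{f>0\}$. Considering separately the points where $f>0$ and those where $f\le0$, we see that $\chi D_zf\le D_z(f^+)$. Hence, by Fubini's theorem, the symmetry of $D_z$ and Lemma \ref{interp},
\[
-\int_\R\psi\chi\,\Da f\,dx
\le\int_0^\infty\!\!\int_\R\psi\,D_z(f^+)\,dx\,d\mu
=\int_0^\infty\!\!\int_\R f^+D_z\psi\,dx\,d\mu
\le CM\eps^{\alpha-1}.
\]
The chain rule for Lipschitz functions gives $(f^+)_t+(af^+)_x=\chi\,[f_t+(af)_x]$ a.e. Therefore, for almost every $t$,
\[
\frac{d}{dt}\int_\R f^+\psi\,dx
\le\int_\R f^+(\psi_t+a\psi_x)\,dx+\int_\R\psi\chi\,(g^+-\Da f)\,dx
\le\|g^+(t)\|_1+CM\eps^{\alpha-1}.
\]
Integrate over $(s,T)$ and let $s\downarrow t_0$, using that $\psi$ has bounded support. Then let $\eps\downarrow0$. Since $\psi\uparrow1$ and $\alpha>1$, the lemma follows.
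\end{proof}

\section{Convergence toward rarefaction waves}

From now on, $u$ is the solution from Theorem \ref{main} and $v=u-w$. We apply Lemma \ref{key} once to bound the slope of $v$, and once to bound its integral.

\begin{lemma}\label{slope}
We have $u_x\le1/t$. Consequently, $v_x(\cdot,t)\le1/t$ a.e.\ for every $t>0$.
\end{lemma}

\begin{proof}
Fix $0<s<T$ and let $f=(t-s)u_x-1$ for $t\in[s,T]$. This function is smooth with bounded derivatives, $f(s)=-1$, and
\[
f_t+(uf)_x+\Da f=u_x+(t-s)\,(u_t+uu_x+\Da u)_x-u_x=0 .
\]
Lemma \ref{key} with $t_0=s$ gives $f^+(T)=0$, that is, $u_x(\cdot,T)\le1/(T-s)$. Let $s\to0$. The claim about $v$ follows because $w_x\ge0$.
\end{proof}

\begin{lemma}\label{L1}
For all $t>0$ we have $\|v(t)\|_1\le\|u_0-w_0\|_1+Ct^{2-\alpha}$.
\end{lemma}

\begin{proof}
The wave $w$ is bounded, and it is Lipschitz on $\R\times[s,\infty)$ for each $s>0$. It satisfies $w_t+ww_x=0$ a.e., and $w(t)\to w_0$ in $L^1_{\rm loc}(\R)$ as $t\to0$. By \eqref{fan}, $\|w_x(t)\|_1=u_+-u_-$ and $\|w_{xx}(t)\|=2/t$. Thus Lemma \ref{interp} yields
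\[
\|\Da w(t)\|_1\le\int_0^\infty\|D_zw(t)\|_1\,d\mu(z)\le Ct^{1-\alpha},
\]
which is integrable at $t=0$. Subtracting the equations for $u$ and $w$, we find
\begin{equation}\label{veq}
v_t+\Big(\frac{u+w}{2}\,v\Big)_x+\Da v=-\Da w\quad\text{a.e.}
\end{equation}
Apply Lemma \ref{key} with $t_0=0$ to $v$ and to $-v$, and add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t>0$ and $x\in\R$, and let $h=|v(x,t)|$. By Lemma \ref{slope}, for all $y>0$,
\[
v(x-y,t)\ge h-\frac yt\quad\text{if } v(x,t)=h,\qquad
-v(x+y,t)\ge h-\frac yt\quad\text{if } v(x,t)=-h .
\]
In either case, a triangle of height $h$ and base $th$ lies under the graph of $|v(\cdot,t)|$. Hence $th^2/2\le\|v(t)\|_1$, and so
\[
\|v(t)\|_p\le\|v(t)\|_1^{1/p}\|v(t)\|_\infty^{1-1/p}
\le(2/t)^{(1-1/p)/2}\,\|v(t)\|_1^{(1+1/p)/2}.
\]
For $t\ge1$, Lemma \ref{L1} gives $\|v(t)\|_1\le Ct^{2-\alpha}$. The resulting power of $t$ is
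\[
-\frac12\Big(1-\frac1p\Big)+\frac{2-\alpha}2\Big(1+\frac1p\Big)=-\frac12\Big[\alpha-1-\frac{3-\alpha}p\Big],
\]
as claimed. For $t\le1$, both $\|v(t)\|_1$ and $\|v(t)\|_\infty$ are bounded, hence so is $\|v(t)\|_p$.
\end{proof}

\section{Additional comments: the exact rate}

Phan and Stefanov showed that their exponent $(\alpha-1-1/p)/\alpha$ is optimal, and they left open whether a logarithmic factor must accompany it \cite[Remark 1.2]{PS}. For the data \eqref{data}, our method recovers this exponent and shows that a fractional power of the logarithm is always present. The truncation used for the upper bound follows the idea of \cite{PS}.

\begin{theorem}\label{sharp}
Under the assumptions of Theorem \ref{main}, let $1/(\alpha-1)<p\le\infty$. Then, for all sufficiently large $t$,
\[
c\,t^{-1}(t\log t)^{(1+1/p)/\alpha}\le\|u(t)-w(t)\|_p\le C\,t^{-1}(t\log t)^{(1+1/p)/\alpha}.
\]
\end{theorem}

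\begin{proof}
For $t\ge2$, put $\ell=\ell(t)=(t\log t)^{1/\alpha}$. Then $\ell^{1-\alpha}\log t=\ell/t$ and $\ell^2/t\ge c$. Since $tw=tu_-+(x-u_-t)^+-(x-u_+t)^+$ and $D_z(x^+)=(z-|x|)^+$, formula \eqref{rep} gives
\begin{equation}\label{g}
g:=-\Da w=\frac\kappa t\big(|x-u_-t|^{1-\alpha}-|x-u_+t|^{1-\alpha}\big),\qquad
\kappa=\frac{c_\alpha}{\alpha(\alpha-1)} .
\end{equation}

{\it Upper bound.} Fix $r>0$ and let $k(t)=\kappa r^{1-\alpha}\log t$ for $t\ge1$. The functions $f=\pm v-k$ and $a=(u+w\pm k)/2$ satisfy
\[
f_t+(af)_x+\Da f=\pm g-k'-kw_x\le|g|-\kappa r^{1-\alpha}/t .
\]
By \eqref{g}, the right-hand side is positive only within distance $r$ of the points $u_\pm t$, and its positive part has integral at most $Cr^{2-\alpha}/t$. Lemma \ref{key} with $t_0=1$ yields
\begin{equation}\label{trunc}
\int_\R\big(|v(x,t)|-\kappa r^{1-\alpha}\log t\big)^+dx\le C(1+r^{2-\alpha}\log t)
\quad\text{for all } r>0,\ t\ge2 .
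\end{equation}
Take $r=\ell$ and consider the part of the triangle from Section 3 that lies above the level $\kappa\ell/t$. Its area is at most $C\ell^2/t$, so
\begin{equation}\label{sup}
\|v(t)\|_\infty\le H:=C\ell/t\quad\text{for } t\ge2 .
\end{equation}
Now let $q=1/(\alpha-1)<p<\infty$. In terms of the level $\lambda=\kappa r^{1-\alpha}\log t$, the right-hand side of \eqref{trunc} is at most $C(1+\lambda^{1-q}\log^qt)$. Hence
\[
\|v(t)\|_p^p=p(p-1)\int_0^H\lambda^{p-2}\int_\R(|v|-\lambda)^+dx\,d\lambda
\le C\big(H^{p-1}+H^{p-q}\log^qt\big)\le CH^p\ell ,
\]
which is the upper bound.

{\it Lower bound.} Fix a nonnegative $\varphi\in C_c^\infty((-2,-1))$ with integral one. For $K\ge1$ and large $T$, put
\[
r=K\ell(T),\qquad \tau=\frac{4r}{u_+-u_-},\qquad \zeta(x,t)=\varphi\Big(\frac{x-u_-t}{r}\Big).
\]
The constants below do not depend on $K$. If $T$ is large enough, depending on $K$, then $\tau\ge2$ and $\log(T/\tau)\ge\frac12(1-1/\alpha)\log T$.

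Let $t\in[\tau,T]$. On the support of $\zeta$ we have $w=u_-$, $|x-u_-t|\le2r$ and $|x-u_+t|\ge4r$. Hence $g\ge cr^{1-\alpha}/t$ there. Testing \eqref{veq} with $\zeta$ gives
\[
\frac d{dt}\int_\R v\zeta\,dx=\int_\R\Big(g\zeta+\frac{v^2}2\zeta_x-v\Da\zeta\Big)dx
\ge\frac{c\,r^{2-\alpha}}t-C\|v(t)\|_\infty^2-Cr^{1-\alpha}\|v(t)\|_\infty .
\]
By \eqref{sup} and $1<\alpha<2$, we have
\[
\int_\tau^T\|v\|_\infty^2\,dt\le C\ell(T)^2/T,\qquad
\int_\tau^T\|v\|_\infty\,dt\le C\ell(T)\le Cr .
\]
By Lemma \ref{L1}, $\|v(\tau)\|_1\le Cr^{2-\alpha}$. Integrating over $[\tau,T]$, we obtain for large $T$
\[
\int_\R v(T)\zeta(T)\,dx\ge r^{2-\alpha}(c\log T-C)-C\frac{\ell(T)^2}T
\ge\Big(\frac c2K^{2-\alpha}-C\Big)\frac{\ell(T)^2}T .
\]
Fix $K$ so that the last bracket is at least one. By H\"older's inequality, the left-hand side is at most $Cr^{1-1/p}\|v(T)\|_p$, and the lower bound follows.
\end{proof}

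\end{document}
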